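# Spiral-free curves: a sharp classification, and how to untangle them on any surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kynčl, Schaefer, Sedgwick and Štefankovič constructed pairs of arcs in the four-holed sphere with arbitrarily many crossings, no bigons and no spirals. We show that a compact orientable surface carries such pairs of curves exactly when its Euler characteristic is at most −2. We classify the closed examples on the four-holed sphere, and show that five holes allow every even number of crossings.

These examples show that removing bigons and spirals cannot bound the size of a drawing. We give a more general redrawing move that can. It implies that every $n$-vertex string graph on any surface has a representation there with $2^{O(n\log n)}$ crossings, and that recognizing string graphs on any surface is in NP.

## 1. Introduction

In Sections 1 and 2, a *curve* in a compact orientable surface is a simple closed curve or a properly embedded arc. Curves are in general position. A pair is *reduced* if it forms no bigon. It forms a *spiral* if some annulus is spanned by a subarc of each curve, and these subarcs cross at least three times without forming a bigon.

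As noted in [KSSŠ], a reduced pair $\alpha,\beta$ forms a spiral exactly when it bounds a *spiral rectangle*. This is a rectangle with horizontal sides on $\alpha$ and vertical sides on $\beta$, each of whose corners fills one quadrant at a crossing. It is embedded, except that two opposite corners fill opposite quadrants at the same crossing.

A *string graph* on a surface is an intersection graph of simple arcs in it. Given a graph $G$ and a set $R$ of pairs of edges, a *weak realization* is a drawing of $G$ in which only pairs in $R$ cross.

### Previous results

Schaefer, Sedgwick and Štefankovič [SSŠ11] found reduced spiral-free pairs with arbitrarily many crossings on a torus with holes. The main theorem of [KSSŠ] gives one family of such pairs of arcs, with Fibonacci weights, in the four-holed sphere. This refutes a step in an argument of Pach and Tóth [PT] for bounding the size of string representations. The authors of [KSSŠ] observe that their example can be simplified by redrawing two curves simultaneously, and that it is unclear how to generalize this to more curves.

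In the plane, weak realizations of $m$-edge graphs can require $2^{\Omega(m)}$ crossings, and $n$-vertex string graphs can require $2^{\Omega(n)}$ [KM]. Schaefer and Štefankovič [SŠ] proved an upper bound of $2^{O(m)}$ by an argument specific to the plane; see also [Ka]. Planar recognition is NP-complete [Kr, SSŠ03].

In higher genus, recognition is decidable by means of equations over trace monoids [SSŠ03]. To my knowledge, this gives only a doubly exponential bound on crossings. I know of no earlier singly exponential bound or proof of membership in NP, even for the torus. Aougab, Biringer and Gaster [ABG] proved a computable bound for a related problem on curve graphs.

### New results

Let $F_0=0,F_1=1,F_2=1,\dots$ be the Fibonacci numbers.

**Theorem 1.** Let $M$ be a compact connected orientable surface.

1. If $\chi(M)\ge-1$, every reduced spiral-free pair of curves in $M$ has at most 13 crossings.
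2. If $\chi(M)\le-2$, then $M$ contains closed curves $c_0,c_1,c_2,\dots$ such that every pair $c_i,c_j$ is reduced and spiral-free and has $2F_{|i-j|}$ crossings.
3. The four-holed sphere carries a reduced spiral-free pair of closed curves with exactly $2q>0$ crossings if and only if $q$ is a Fibonacci number. The pair is then unique up to homeomorphism.
4. The five-holed sphere carries such a pair for every $q\ge1$.

So the four holes in [KSSŠ] are necessary, and for closed curves the Fibonacci numbers are forced. The second theorem shows that drawings can nevertheless be simplified.

**Theorem 2.** Let a loopless graph with $m\ge1$ edges be drawn on a closed connected surface $\Sigma$ of Euler genus $g$, orientable or not. Suppose its edges have $n$ colors, and edges of the same color do not cross. Then the graph has a drawing on $\Sigma$ with at most
$$(2m+g)^{O(n)}$$
crossings, in which edges of the same color do not cross and two colors cross only if they did before.

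All implied constants are absolute.

**Corollary 3.** The following hold on every closed connected surface $\Sigma$, with bounds independent of $\Sigma$.

1. A weakly realizable pair $(G,R)$ with $m$ edges has a weak realization with $2^{O(m\log m)}$ crossings.
2. An $n$-vertex string graph has a representation with $2^{O(n\log n)}$ crossings.
3. Weak realizability and string graph recognition are in NP, even when $\Sigma$ is part of the input.

By [KM], these uniform bounds are optimal up to the logarithm in the exponent. I do not know whether the logarithm can be removed, as it can in part 1 for the plane. Our redrawing is not confined to a neighborhood of one edge, so it does not settle the "simple shortcut problem" mentioned in [KSSŠ].

We use standard facts from [FM]: the bigon criterion, uniqueness of minimal position, and the classification of curves by slope on the torus, the one-holed torus and the four-holed sphere. Theorem 2 also uses the following result.

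**Theorem M** (Matoušek, Sedgwick, Tancer, Wagner [MSTW, Theorem 1.2]). Let $\mathcal A$ and $\mathcal B$ each be a family of at most $k$ disjoint proper arcs in a compact connected surface $Y$, orientable or not. There is a homeomorphism $\varphi$ of $Y$, fixing $\partial Y$ pointwise, such that $\varphi(\mathcal A)$ and $\mathcal B$ cross $O(k^4)$ times.

## 2. Proof of Theorem 1

### 2.1 A flat model

We use a flat version of the double cover in [KSSŠ]. For coprime integers $p$ and $q\ge1$, let $L\subset\mathbb Z^2$ be the lattice generated by $(q,0)$ and $(p,1)$. Each row and each column of $\mathbb Z^2$ meets $L$ in every $q$-th point. Let $\Gamma$ be the group of maps $z\mapsto\pm z+2\ell$ with $\ell\in L$. Its half-turns are centered at the points of $L$.

Remove discs of radius $1/10$ around the points of $L$ and take the quotient by $\Gamma$. The result is a four-holed sphere. The lines $y\in\mathbb Z+\frac12$ project to one closed curve $\alpha$, and the lines $x\in\mathbb Z+\frac12$ to one closed curve $\beta$. This pair is reduced and has $2q$ crossings. In the given basis of $L$, its directions are $(1,0)$ and $(-p,q)$.

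By the classification by slope, every reduced pair of crossing closed curves in the four-holed sphere is homeomorphic to one of these. Replacing $p$ by $\pm p$ modulo $q$ gives a homeomorphic pair.

Call a nondegenerate closed axis-parallel rectangle *empty* if it misses $L$ and one of its diagonal vectors lies in $2L$.

**Lemma 4.** The curves $\alpha,\beta$ form a spiral if and only if there is an empty rectangle with corners in $(\mathbb Z+\frac12)^2$.

*Proof.* A spiral rectangle lifts to a Euclidean rectangle missing $L$. Two opposite corners are related by an element of $\Gamma$. This is not a half-turn, since the center of the rectangle is not in $L$. So it is a translation, and the rectangle is empty.

Conversely, take an empty rectangle $K$ with such corners and least area. Let its diagonal be $2u$, where $u=(x,y)\in L$. Since $K$ misses $L$, we have $2|x|,2|y|<q$. By convexity, $K$ is disjoint from its image under each half-turn in $\Gamma$.

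Suppose $K$ meets $K+2v$, where $0\ne v=(x',y')\in L$. Then $|x'|\le|x|$ and $|y'|\le|y|$, so $v$ is on neither axis. By minimality, both inequalities are equalities. Since $(2x,0)\notin L$, we get $v=\pm u$. Thus the projection identifies only two opposite corners of $K$, by a translation, and gives a spiral rectangle. ∎

**Lemma 5.** If $(q,p)=(F_h,F_{h-1})$ with $h\ge2$, there is no empty rectangle.

*Proof.* Put $u_j=(F_{h-j},(-1)^{j-1}F_j)$ for $0\le j\le h$. Then $u_{j+1}=u_{j-1}-u_j$, so consecutive vectors form a basis of $L$.

Let $u=(x,y)\in L$ with $xy\ne0$. Take the largest $j\in\{1,\dots,h-1\}$ with $F_j\le|y|$. We claim that $|x|\ge F_{h-j}$. This is clear if $j=h-1$. Otherwise write $u=Au_j+Bu_{j+1}$. The inequality
$$0<|AF_j-BF_{j+1}|=|y|<F_{j+1}$$
forces $A\ne0$ and $AB\ge0$, and the claim follows.

It therefore suffices to show that every closed axis-parallel rectangle of width $2F_{h-j}$ and height $2F_j$ meets $L$. Rescale and reflect the axes so that $u_j=(1,1)$. Then $u_{j-1}=(a,-b)$ with $1\le a\le2$ and $0\le b\le1$. We must show that every point is within sup-distance 1 of $L$.

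The images of the triangle with vertices $0,u_j,u_{j-1}$ under the maps $z\mapsto\pm z+\ell$, $\ell\in L$, tile the plane. A point $(X,Y)$ of this triangle is within distance 1

- of $0$, if $X\le1$;
- of $u_j$, if $X\ge1$ and $Y\ge0$;
- of $u_{j-1}$, if $X\ge1$ and $Y\le0$. ∎

### 2.2 Part 3

By Lemmas 4 and 5, the Fibonacci pairs are spiral-free. They are the only pairs with $q\le2$. Now take a spiral-free pair with $q\ge3$, normalized so that $q/2<p<q$.

Define $u_0=(q,0)$, $u_1=(p,1)$ and $u_{j+1}=u_{j-1}-u_j$. Then $u_j=(r_j,(-1)^{j-1}F_j)$, where $r_0>r_1>r_2>0$. Let $j\ge2$ be the first index with $r_{j+1}\ge r_j$. It exists because the terms stay positive as long as they decrease.

Suppose $r_{j+1}>r_j$. Up to reflection, $u_j,u_{j+1}$ is then a basis $(a,b),(c,-d)$ with $c>a>0$ and $d>b>0$. The open box $(0,a+c)\times(-d,b)$ contains no lattice point $A(a,b)+B(c,-d)$. Indeed, the first coordinate excludes $A,B\ge1$ and $A,B\le0$, and the second excludes the other cases. The box contains a $2a\times2b$ rectangle with half-integer corners. By Lemma 4 there is a spiral, a contradiction.

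So $r_{j+1}=r_j$, and both equal 1 because consecutive terms are coprime. Reading the recurrence backwards shows that $p,q$ are consecutive Fibonacci numbers. ∎

### 2.3 Part 2

On the four-holed sphere, take hyperbolic geodesics $c_i$ with slope vectors $(F_{i+1},F_i)$. The matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ induces a homeomorphism that shifts these classes by one. Hence $c_i,c_{i+h}$ is the model pair with $q=F_h$ and $p\equiv-F_{h-1}$. It is spiral-free by part 3.

If $\chi(M)\le-2$, two adjacent pairs of pants in a pants decomposition give a four-holed sphere $M_0\subset M$ whose boundary circles are noncontractible in $M$. Draw the $c_i$ in $M_0$. The interior of a bigon or spiral rectangle is a disc, so it cannot contain one of these circles. It would therefore lie in $M_0$, which is impossible. ∎

### 2.4 Part 4

Given $q$, use the model with parameters $(F_h,F_{h-1})$, where $F_h>q$. Make a fifth small hole at the image of $(q,0)$, and put
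$$K=[-q-\tfrac14,q+\tfrac14]\times[-\tfrac14,\tfrac14].$$
The distinct $\Gamma$-images of $K$ are disjoint, and the stabilizer of $K$ is $\{\pm1\}$. So $\partial K$ projects to a simple closed curve $\alpha'$ that crosses $\beta$ exactly $2q$ times. This curve is horizontal apart from one U-turn, and the face just inside the U-turn contains the fifth hole.

A bigon or spiral rectangle of $\alpha',\beta$ is a flat disc, so its boundary has total turning $2\pi$. Each corner at a crossing contributes $\pi/2$. The U-turn, if used, contributes $-\pi$, because the disc must lie on its outer side. Hence there is no bigon, and a spiral rectangle has straight sides. As in Lemma 4, it would lift to an empty rectangle, contradicting Lemma 5. ∎

### 2.5 Part 1

Here $M$ is a sphere with at most three holes or a torus with at most one. Suppose a reduced spiral-free pair has at least 14 crossings.

Remove thin boundary collars to obtain $M'$. While the curves bound a triangular face with $\partial M'$, push $\partial M'$ across that face. Each arc still meets the collars in its two end segments, and each such segment spans its collar. Each of the at most four pairs of end segments crosses at most twice, as there is no spiral. So at least six crossings remain in $M'$.

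In $M'$ there are no bigons or boundary triangles. The curves are therefore in minimal position, even if endpoints may slide. On a sphere with at most three holes, this allows at most two crossings. The same bound holds if one curve is trivial or boundary-parallel. Thus $M'$ has genus one and both curves are nonseparating.

Collapse the hole, if any, to a point $z$. By the classification by slope, the curves become straight closed geodesics in a flat torus, an arc becoming a geodesic through $z$. We may take them to be the images of the lines $y\in\mathbb Z$ and $x\in\mathbb Z$ in $\mathbb R^2/L$. They have $q\ge6$ crossings, and we may assume $0<p<q/2$.

The only nonzero vectors of $L$ in $[-p,p]\times[-1,1]$ are $\pm(p,1)$. So $[0,p]\times[0,1]$ projects to a spiral rectangle containing $2p+1\le q$ crossings. If $2p+1=q$, use instead $[-1,0]\times[0,2]$, whose diagonal is $(-1,2)\in L$. It likewise projects to a spiral rectangle, and contains five crossings.

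In either case, we have a spiral rectangle that misses some crossing, and hence all open edges and faces incident with that crossing. Integer translations preserve the pair and act transitively on crossings. Some translate of the rectangle therefore misses $z$. This gives a spiral in $M$, a contradiction. ∎

## 3. Proof of Theorem 2

We cut the surface into a disc along a fixed family $T$ of arcs, and group the crossings on $T$ into pieces with at most $j$ colors each. We show that, after redrawing, each piece splits into polynomially many pieces with at most $j-1$ colors. Doing this $n$ times proves the theorem.

The redrawing applies a homeomorphism of a subsurface to some of the curves. Moves of this kind appear in [ABG], and unwinding a spiral [PT] is the case of an annulus. Our labelings are a geometric form of factorization in trace monoids, which were applied to this problem in [SSŠ03].

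### 3.1 Systems, letters and labelings

Discard isolated vertices. Remove a small open disc around each vertex, and one further disc, to obtain a surface $S$ with $\chi(S)<0$. The edges become proper arcs with distinct endpoints, and each joins two different boundary components. Put $s=2m+g$ and $k=b_1(S)$. Then $k,n,2m\le s$.

A *cut system* of a compact connected surface $Y$ with boundary is a family of $b_1(Y)$ disjoint proper arcs that cuts $Y$ into one disc. Every finite family of disjoint proper arcs is disjoint from some cut system. To see this, extend the family until it cuts $Y$ into discs, discard arcs dual to a spanning tree, and push the remaining arcs off themselves.

Give $S$ a hyperbolic metric with geodesic boundary. Fix a cut system $T$ of oriented geodesic arcs avoiding the endpoints of the edges.

Two colors *conflict* if they are equal or do not cross in the given drawing. A *system* is a family of $m$ simple proper arcs with the given colors and endpoints, in which distinct arcs of conflicting colors are disjoint. We assume general position, also with respect to $T$.

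A system is *taut* if any two lifts to the universal cover of its arcs, or of arcs of $T$, cross at most once. Replacing the arcs by geodesics with the same endpoints, and perturbing away triple points, gives a taut system. Simplicity and disjointness are preserved because two lifted geodesics cross only when their endpoints are linked.

A *line* is a lift of an arc of the system. Each line separates the universal cover. Let $\pi$ be a path with endpoints off the arcs, and choose a lift of $\pi$. The *letters* of $\pi$ are the lines that separate the endpoints of this lift. The *far side* of a letter is the side containing the terminal point.

Distinct letters of conflicting colors are disjoint, so their far sides are nested. We say that the one with the larger far side *precedes* the other. Letters of nonconflicting colors are not compared. We use three properties.

**(a)** Letters and precedence are unchanged by a homotopy of $\pi$ fixing its endpoints. For $\pi\in T$ they are also unchanged by straightening the system, since they are determined by the endpoints of the lines.

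**(b)** Every letter crosses the lifted path. If no line crosses it twice, the letters correspond to its crossings, and precedence agrees with the order along the path. This applies to subarcs of $T$ in a taut system.

**(c)** If $\pi=\pi_1\cdots\pi_r$, each letter $\ell$ of $\pi$ can be assigned to a subpath $\pi_{i(\ell)}$ of which it is a letter, with the following property. If $\ell$ precedes $\ell'$, then either $i(\ell)<i(\ell')$, or the indices agree and $\ell$ precedes $\ell'$ in that subpath.

For (c), assign $\ell$ to the first subpath that ends on its far side. The nesting of far sides gives the assertion.

A *labeling* of a set of letters assigns integers to them so that $\operatorname{label}(\ell)\le\operatorname{label}(\ell')$ whenever $\ell$ precedes $\ell'$. The letters with a given label form a *piece*. A set of letters is *$j$-small* if it has at most $j$ colors or at most one letter.

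A *$j$-labeling* of a system consists of a labeling of the letters of each arc of $T$, with all pieces $j$-small. Different arcs of $T$ use different labels. Its *cost* is the number of distinct pairs (label, color) that occur.

Let $N_j$ be the least cost of a $j$-labeling of any system. Using one label for each arc of $T$ gives $N_n\le kn$. By (a) and (b), $N_0$ is the least number of crossings between a taut system and $T$.

**Proposition 6.** For $1\le j\le n$, we have $N_{j-1}\le O(s^9)\,N_j$.

This implies Theorem 2. It gives a taut system with $N_0\le s^{O(n)}$ crossings with $T$. Cutting along $T$ yields a disc with $N_0+m$ chords, any two of which cross at most once. So there are at most $(N_0+m)^2$ crossings. Finally, extend the arcs radially to the vertices.

### 3.2 The redrawing move

Fix $j\ge1$, and call a $(j-1)$-small set a *block*. A set of letters *splits into $r$ blocks* if it has a labeling with at most $r$ pieces, all of which are blocks. This property passes to subsets.

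Fix a set $C$ of $j$ colors. Arcs and letters with colors in $C$ are *$C$-arcs* and *$C$-letters*. For a path $\pi$ with endpoints off the $C$-arcs, let $\|\pi\|$ be the least $r$ such that its $C$-letters split into $r$ blocks.

This quantity is invariant under homotopy and reversal, and it is subadditive by (c). If $\pi$ misses all arcs of some color in $C$, then $\|\pi\|\le1$.

A *wall* is an arc whose color is not in $C$ but conflicts with a color in $C$. The walls divide the arcs of $T$ into *gaps*.

**Lemma 7.** There is an integer $Q=O(s^9)$, with $Q\ge3s$, for which the following holds. In a taut system, declare some gaps *frozen*, and suppose that $\|I\|\le3s$ for each frozen gap $I$. Then there is a homeomorphism $\varphi$ of $S$ that fixes $\partial S$, the walls and the frozen gaps pointwise, such that applying $\varphi$ to the $C$-arcs alone gives a system with $\|I\|\le Q$ for every gap $I$.

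*Proof.* Cut $S$ along the walls and the frozen gaps. We define $\varphi$ on each resulting component $Y$ so that it fixes $\partial Y$ pointwise.

Any such choice gives a system. Disjointness among the $C$-arcs is preserved, and so is disjointness between a $C$-arc and a wall. No other arc conflicts with a color in $C$.

*Step 1: $b_1(Y)\le k$, and $Y$ has $O(s^3)$ corners.*

For a surface $X$ with $\kappa(X)$ corners, use the standard index
$$\operatorname{ind}X=\chi(X)-\kappa(X)/4.$$
Cutting along a proper arc that avoids the corners raises $\chi$ by one, adds four corners, and adds at most one component. So it preserves the total index and does not increase the total first Betti number. In particular, $b_1(Y)\le k$. A component of positive index is a disc with at most three corners.

First cut $S$ only along the walls of two colors $f\ne f'$. Sides have one of the types $f,f',\partial S$, and adjacent sides have different types. There is no disc with at most two corners, because the system is taut and each arc joins different boundary components. Each triangle uses two of the at most $4m$ corners on $\partial S$, so there are at most $s$ triangles. The total index is $1-k$. Every component $X$ therefore satisfies
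$$\operatorname{ind}X\ge1-k-s/4,\qquad\text{so}\qquad\kappa(X)\le4k+s\le5s.$$

Next let $Z$ be a component obtained by cutting along all walls. For each pair of wall colors, $Z$ lies in one component $X$ as above. Its corners at crossings of these two colors are corners of $X$. Thus
$$\kappa(Z)\le4m+5s\binom n2=O(s^3).$$

Finally, cut $Z$ along its frozen gaps, if it has any. These are disjoint proper arcs in $Z$. No disc with at most two corners results, since it would be a bigon between $T$ and a wall, or a disc cut off from $S$ by an arc of $T$. A triangle has only one gap side, so it contains a corner of $Z$. Hence each resulting component $Y$ satisfies
$$\operatorname{ind}Y\ge\operatorname{ind}Z-\kappa(Z)/4.$$
This gives $\kappa(Y)\le4k+2\kappa(Z)=O(s^3)$.

*Step 2: every embedded path $\pi$ in $\partial Y$ has $\|\pi\|=O(s^4)$.*

Such a path consists of $O(s^3)$ subarcs of sides, which are of three kinds.

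- A subarc of a wall misses a color in $C$, so it has norm at most 1.
- A subarc of a frozen gap has norm at most $3s$, by (b).
- A subarc of $\partial S$ has at most $2m$ letters, so it has norm at most $s$.

Subadditivity gives the bound. It remains valid after applying $\varphi$, which fixes these paths.

*Step 3: choosing $\varphi$.*

If $Y$ is a disc, take the identity. Each gap in $Y$ is homotopic into $\partial Y$, so Step 2 suffices.

Otherwise fix $c\in C$. The arcs of color $c$ meet $Y$ in disjoint proper arcs. Choose a cut system $\mathcal A$ of $Y$ disjoint from them. Choose a second cut system $\mathcal B$ disjoint from the unfrozen gaps in $Y$. Theorem M gives $\varphi$ such that $\varphi(\mathcal A)$ and $\mathcal B$ cross $O(s^4)$ times. From now on, norms refer to the new system.

Every subarc of $\varphi(\mathcal A)$ misses the color $c$, so it has norm at most 1. Cut $Y$ along $\varphi(\mathcal A)$. A path across the resulting disc is homotopic to part of the boundary of that disc. This part consists of $O(s)$ subarcs of $\varphi(\mathcal A)$ and of $\partial Y$. The path therefore has norm $O(s^5)$.

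The arcs of $\mathcal B$ consist of $O(s^4)$ such paths in total, so the sum of their norms is $O(s^9)$.

An unfrozen gap in $Y$ lies in the disc obtained by cutting along $\mathcal B$. It is homotopic to a path that uses each arc of $\mathcal B$ at most twice, together with $O(s)$ embedded paths in $\partial Y$. So its norm is $O(s^9)$. ∎

### 3.3 Proof of Proposition 6

Call a piece *bad* if it does not split into $Q+2$ blocks. Among all systems with a $j$-labeling of cost $N_j$, choose a system and labeling with the fewest bad pieces. By (a), we may assume that the system is taut.

If no piece is bad, split every piece into $Q+2$ blocks and order the new labels lexicographically. This gives a $(j-1)$-labeling of cost at most $(Q+2)N_j$, as required.

Suppose instead that a piece $P$ is bad. It has exactly $j$ colors. Let $C$ be its color set, and define walls and gaps using $C$.

Call a gap $I$ *active* if some piece has letters of every color of $C$ inside $I$. Choose one such piece and call it $P_I$. Its color set is exactly $C$. Freeze all other gaps.

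**Claim 1.** Every frozen gap $I$ has $\|I\|\le3s$.

Let $r$ be the number of pieces that contain a $C$-letter of $I$. In each of them, the $C$-letters inside $I$ miss a color of $C$ and so form a block. Thus $\|I\|\le r$.

Relabel the arc of $T$ containing $I$, using four successive ranges of labels for:

1. the letters before $I$;
2. the $C$-letters in $I$;
3. the other letters in $I$;
4. the letters after $I$.

The wall crossings at the ends of $I$ belong to groups 1 and 4. Give all of group 2 a single label. Within each other group, keep the old labels up to a shift. This is a $j$-labeling, since no color in group 3 conflicts with $C$.

Along the arc, the old labels of any one color are nondecreasing. Splitting at the two ends of $I$ therefore raises the cost by at most $2n$. Merging group 2 then replaces at least $r$ pairs by at most $j$ pairs. Since the cost was minimal, $r\le2n+j\le3s$. This proves the claim.

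**Claim 2.** For every piece $P'$ with color set $C$, there is a gap $I(P')$ such that the letters of $P'$ before it miss a color of $C$, and so do the letters of $P'$ after it.

Let $a$ be the label of $P'$, and consider a wall crossing on the same arc of $T$. Its label is not $a$, and its color conflicts with some $d\in C$. If its label is less than $a$, then $P'$ has no letter of color $d$ before it. If its label is greater than $a$, then $P'$ has no letter of color $d$ after it.

Take the gap ending at the first wall crossing with label greater than $a$, or the last gap if there is no such crossing. This proves the claim.

Claim 2 shows that $I(P_I)=I$ for every active gap $I$. It also shows that $I(P)$ is active, since otherwise $P$ would split into three blocks.

**The new labeling.** By Claim 1, we may apply Lemma 7. Divide the arcs of $T$ just inside the ends of the active gaps. Choose the division points so close to these ends that no arc crosses in between, either before or after the move.

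The subarcs outside the active gaps have the same letters as before, with the same precedence. So do the active gaps, apart from their $C$-letters. Keep the labels of all these unchanged letters. Give every new $C$-letter of an active gap $I$ the label of $P_I$.

By the choice of $P_I$, we have the following property.

> $(*)$ Every new letter of a subarc has the same color and label as some old letter of that subarc.

By $(*)$, letters of conflicting colors in different subarcs of an arc of $T$ have labels in the correct order. The order is also correct within each subarc. Indeed, in an active gap all $C$-letters have the same label and conflict with none of the remaining letters.

By (c), we obtain a labeling of each arc of $T$ in the new system. By $(*)$, no new pair (label, color) occurs. So this is a $j$-labeling of cost at most $N_j$, and hence exactly $N_j$.

**Counting bad pieces.** A piece not of the form $P_I$ only loses letters, so it does not become bad. Each $P_I$ now splits into one block before $I$, at most $Q$ blocks inside $I$, and one block after $I$. So it is not bad.

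The piece $P$ is either one of the $P_I$, or it loses all its letters in the active gap $I(P)$ and splits into two blocks. In both cases it is no longer bad.

The number of bad pieces has decreased, a contradiction. This proves Proposition 6 and Theorem 2. ∎

## 4. Proof of Corollary 3

As usual, graphs here are simple. If $g>2m$, then $\Sigma$ contains an orientable subsurface of genus $m$. Every $m$-edge graph embeds there, using one handle for each edge. So we may assume $g\le2m$ whenever we apply Theorem 2.

**Part 1.** Give each edge its own color.

**Part 2.** We use the standard reduction to weak realizability (see [SŠ]). Take a representation in general position. Place vertices at the ends of the strings and at one crossing of each intersecting pair. This gives a drawn graph with at most $n^2$ edges. Color each edge by its string.

Theorem 2 redraws this graph with $n^{O(n)}$ crossings. Each color class is still a simple arc, and two classes meet exactly when the original strings did. Any touching at a vertex can be replaced by two crossings.

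**Part 3.** The surface is given by its genus and orientability. For string graphs, guess the order of the chosen crossings along each string. This gives a weak realizability instance in which edges may cross only if they belong to distinct adjacent strings. So it suffices to treat weak realizability, and we accept at once if $g>2m$.

Otherwise we use normal coordinates, as [SSŠ03] does in the plane. The certificate describes $S$ as a polygon with $2k$ sides glued in pairs along $T$, with the edge endpoints marked. For each edge, it lists the number of chords joining each pair of distinct glued sides or marked endpoints. By Section 3, a realizable instance has a taut system in which these numbers have $O(m\log m)$ bits.

Suppose a vector of chord numbers has no interleaving chord types, has equal totals on paired sides, and uses each marked endpoint at most once. Then it determines a family of disjoint curves, up to isotopy. The weighted orbit-counting algorithm of Agol, Hass and Thurston [AHT] computes the number of components and their chord vectors in time polynomial in the binary size of the vector.

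The verifier checks three things.

1. The polygon gives $\Sigma$ with holes, and each vertex has its own hole carrying exactly its edge endpoints.
2. The vector of each edge gives a single arc with the correct endpoints.
3. For each pair of edges not in $R$, the sum of their vectors gives two disjoint arcs with those two vectors.

A taut weak realization passes these tests. Conversely, if the tests pass, each forbidden pair has disjoint representatives. The geodesic representatives of all the edges then form a weak realization. ∎
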